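# Accelerated regularized learning converges globally in almost every supermodular game

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lotidis, Giannou, Mertikopoulos and Bambos proved that "follow the accelerated leader" (FTXL) converges to a strict Nash equilibrium at rate $\exp(-\Theta(n^2))$, provided it starts close to that equilibrium. We remove this proviso in almost every finite supermodular game, for any prescribed initialization and in all three of their feedback models. With realization-based feedback, convergence is almost sure and the step size is arbitrary. The same argument shows that fictitious play converges in almost every two-player supermodular game.

For all finite games, we determine the exact convergence exponent of FTXL and of its order-$m$ version, whose rate is $\exp(-\Theta(n^m))$. We also give a necessary and sufficient condition on bandit exploration. Its threshold is $(\log\log n)/n$, whereas the earlier theorem required more than $n^{-1/2}$.

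## 1. Setting

### Games

Player $i\in\{1,\dots,N\}$ has actions $\{0,\dots,M_i\}$, with $M_i\ge1$, and a payoff function with $|u_i|\le U$. Put $M=\sum_iM_i$. For a mixed profile $x$, let $v_{ia}(x)=u_i(a;x_{-i})$. Pure profiles $\alpha$ are identified with vertices, and $\|\cdot\|$ is the sup norm. Thus
$$\|v(x)-v(\alpha)\|\le 2NU\|x-\alpha\|.\tag{1}$$

The game is **supermodular** if, for all $i$ and $a<b$, the difference $u_i(b;\alpha_{-i})-u_i(a;\alpha_{-i})$ is nondecreasing in each opponent's action. These games form a convex cone with nonempty interior. They can have many equilibria and need not have a potential.

### Choice maps

As in [1], $Q_i(y_i)$ maximizes $\langle y_i,x_i\rangle-\sum_a h_i(x_{ia})$ over the simplex. Here $h_i$ is continuous on $[0,1]$, twice differentiable on $(0,1]$, strongly convex, and satisfies $h_i'(0^+)=-\infty$. The choice $h_i(x)=x\log x$ gives the **logit** map.

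The map $Q=(Q_i)$ is Lipschitz. The optimality conditions for $x=Q(y)$ read
$$y_{ib}-y_{ia}=h_i'(x_{ib})-h_i'(x_{ia}).\tag{2}$$
Hence there is a function $\rho(r)\downarrow0$ such that $y_{ib}-y_{ia}\ge r\ge 0$ implies $x_{ia}\le\rho(r)$. Conversely, $x_{ib}\to1$ forces $y_{ib}-y_{ia}\to\infty$ for $a\ne b$.

### The algorithm

Fix an order $m\ge1$, a step size $\gamma>0$ and initial scores $y_0$. Given payoff signals $\hat v_n$, set $p^{(0)}_{n+1}=\hat v_n$ and
$$p^{(j)}_{n+1}=p^{(j)}_n+\gamma p^{(j-1)}_{n+1}\quad(1\le j\le m),\qquad y_n=p^{(m)}_n,\qquad x_n=Q(y_n).$$
The momenta $p^{(1)},\dots,p^{(m-1)}$ start at zero. The case $m=1$ is follow the regularized leader, and **$m=2$ is exactly FTXL**. Unrolling the recursion gives
$$y_n=y_0+\gamma^m\sum_{k=0}^{n-1}K_{n-k}\hat v_k,\qquad K_j=\binom{j+m-2}{m-1}.\tag{3}$$
The sequence $(K_j)_{j\ge1}$ is nondecreasing, and
$$\frac{j^{m-1}}{(m-1)!}\le K_j\le j^{m-1},\qquad W_n:=\sum_{j=1}^nK_j=\binom{n+m-1}{m}\ge \frac{nK_n}{m}.$$

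The three feedback models of [1] are as follows.

- **Full information:** $\hat v_n=v(x_n)$.
- **Realization-based:** a pure profile $\sigma_n\sim x_n$ is drawn, and $\hat v_n=v(\sigma_n)$.
- **Bandit:** $\sigma_n\sim\hat x_n$, where $\hat x_{i,n}=(1-\varepsilon_n)x_{i,n}+\varepsilon_n\,\mathrm{unif}$, and $\hat v_{ia,n}=\mathbf 1\{\sigma_{i,n}=a\}\,u_i(\sigma_n)/\hat x_{ia,n}$.

The exploration sequence $\varepsilon_n\in(0,1]$ is deterministic, nonincreasing and tends to zero. Our condition on it is
$$\sum_{j\ge1}\exp(-c\,2^j\varepsilon_{2^j})<\infty\quad\text{for every }c>0.\tag{E}$$
It holds if $n\varepsilon_n/\log\log n\to\infty$ and fails if $n\varepsilon_n=O(\log\log n)$.

In **continuous time** we consider
$$y(t)=y_0+t^m\int_0^1g(\theta)\,v(x(\theta t))\,d\theta,\qquad x(t)=Q(y(t)),\tag{4}$$
where $g\ge0$ is bounded and measurable, with $\int_0^1 g>0$. Taking $g=(1-\theta)^{m-1}/(m-1)!$ gives $y^{(m)}=v(x)$, started at rest. Taking $m=2$ and $g=\theta^r\int_\theta^1w^{-r}dw$ gives the dynamics $\ddot y=v(x)-(r/t)\dot y$ of [1], for any $r\ge0$.

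## 2. Previous and new results

### Previous results

For a strict equilibrium $\alpha^*$ and $a\ne\alpha_i^*$, write
$$d_{ia}=u_i(\alpha^*)-u_i(a;\alpha^*_{-i}),\qquad d=\min_{i,a}d_{ia}>0,\qquad z_{ia}=y_{i\alpha_i^*}-y_{ia}.$$

The best result I know for FTXL is that of [1]. If $x_0$ is close enough to $\alpha^*$, then $x_n\to\alpha^*$, and under logit choice
$$\log\|x_n-\alpha^*\|\le-\tfrac14d\gamma^2n^2+R_n .$$
The remainder $R_n$ is $O(n)$, $O(n^{5/3})$ and $O(n^{9/5})$ in the three models respectively. The two stochastic statements hold with probability $1-\delta$ for sufficiently small $\gamma$. The bandit statement requires $\varepsilon_n\propto n^{-\ell}$ with $0<\ell<1/2$. The authors remark that their continuous-time constant can be almost doubled.

Laraki and Mertikopoulos [2] introduced the order-$m$ dynamics in continuous time. They proved local convergence at rate $\exp(-ct^m)$. They also proved elimination of iteratively dominated strategies, which gives global convergence in dominance-solvable games.

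For first-order methods, local rates appear in [3,4,5], including finite-time convergence for non-steep regularizers. Stable sets are studied in [5,6]. Global convergence of exponential weights to a strict equilibrium is known, for example, when there is a globally strict equilibrium [3], and in coordination games with zero off-diagonal payoffs [7].

In supermodular games, adaptive learning is asymptotically confined between the extreme equilibria [8]. Convergence theorems for stochastic fictitious play [9,10] concern equilibria of a perturbed game. Ordinary fictitious play converges under an additional diminishing-returns assumption (Krishna [11]). Berger [12] showed that a claimed general proof is flawed and recorded the problem as open.

### New results

For $s\in\mathbb R$, define the **tilted game** by $u_i^s(\alpha)=u_i(\alpha)+s\alpha_i$. Tilting preserves supermodularity. Call $s$ **regular** if $u_i^s(a;\alpha_{-i})\ne u_i^s(b;\alpha_{-i})$ for all $i$, all $\alpha_{-i}$ and all $a\ne b$. All but finitely many $s$ are regular.

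Say that a run **succeeds** if its strategies $x_n$, or $x(t)$, converge to a strict Nash equilibrium of the game being played.

**Theorem 1 (global convergence).** *Let $u$ be supermodular. Fix any $m\ge1$ and any initialization $y_0$.*

*(a) The dynamics (4) succeed in $u^s$ for all but at most $M$ regular values of $s$. The same holds for the full-information algorithm with any fixed $\gamma>0$.*

*(b) With realization-based feedback and any fixed $\gamma>0$,*
$$\sum_{s\text{ regular}}\mathbb P(\text{the run in }u^s\text{ does not succeed})\le M .$$
*In particular, success is almost sure for all but countably many $s$.*

*(c) With bandit feedback satisfying (E), for all but at most $M$ regular $s$, the game $u^s$ has a strict equilibrium $\alpha^*$ such that $\mathbb P(x_n\to\alpha^*)\to1$ as $\gamma\to0$.*

*Consequently, each of these convergence statements holds in Lebesgue-almost every supermodular game.*

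The next theorem gives the rate of every successful run. It does not assume supermodularity.

**Theorem 2 (all games, exact rate).** *Let $\alpha^*$ be a strict equilibrium of any finite game. Take any $m\ge1$, any $\gamma>0$ and any of the three feedback models, assuming (E) in the bandit case.*

*(a) For each $\delta>0$, we have $\mathbb P(x_n\to\alpha^*)\ge1-\delta$ whenever $x_0$ is close enough to $\alpha^*$.*

*(b) From any initialization, almost surely on $\{x_n\to\alpha^*\}$, we have $z_{ia,n}\sim d_{ia}(\gamma n)^m/m!$. Under logit choice,*
$$\log x_{ia,n}=-d_{ia}\frac{(\gamma n)^m}{m!}+R_n,\qquad R_n=o(n^m).$$
*With full or realization-based feedback, $R_n=O(n^{m-1})$. With bandit feedback and $\varepsilon_n\asymp n^{-\ell}$, $0<\ell<1$,*
$$R_n=O\big(n^{m-\ell}+n^{m-(1-\ell)/2}\sqrt{\log\log n}\big).$$
*The implied constants may be random.*

For FTXL, this removes the step-size restriction and replaces the leading constant $1/4$ by its exact value $1/2$. The realization-based remainder drops from $n^{5/3}$ to $n$. With $\ell=1/3$, the bandit remainder drops from $n^{9/5}$ to $n^{5/3}\sqrt{\log\log n}$.

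**Theorem 3 ((E) is necessary).** *Suppose (E) fails. For every $m$ there is a one-player, two-action game with a strict equilibrium $\alpha^*$ such that, for every $\gamma$, $y_0$ and $Q$, the bandit algorithm has $\sum_n\|x_n-\alpha^*\|=\infty$ almost surely.*

Exploration matters because bandit players actually use $\hat x_n$. On a successful logit run, its distance from equilibrium is $\Theta(\varepsilon_n)$. The hypotheses of [1] keep this distance above $n^{-1/2}$. Theorem 2 allows any order strictly larger than $(\log\log n)/n$, and Theorem 3 shows that the superlinear guarantee fails at that order.

Finally, call $(\sigma_n)$ a **fictitious play sequence** if $\sigma_0$ is any pure profile and, for $n\ge1$, each $\sigma_{i,n}$ maximizes $a\mapsto\sum_{k<n}v_{ia}(\sigma_k)$. Ties are broken arbitrarily. For two players this is classical simultaneous fictitious play.

**Corollary 4.** *If $u$ is supermodular, then for all but finitely many $s$, every fictitious play sequence in $u^s$ is eventually constant at a strict equilibrium. In particular, this holds in almost every supermodular game.*

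The main step is Proposition 6. It compares one trajectory with time-dilated copies of another, and the tilt provides a margin that lets the dilation grow without bound. The argument is in the spirit of the sliding method of Berestycki and Nirenberg [13] and of Hirsch's generic convergence theorems for monotone systems [14], although neither is invoked. Condition (E) has the form of Prokhorov's criterion for the strong law of large numbers.

## 3. The noise

Define
$$E_n=\max_{l\le n}\Big\|\sum_{k<l}\big(\hat v_k-v(x_k)\big)\Big\|.$$
Since $(K_j)$ is nonnegative and nondecreasing, summation by parts gives
$$\Big\|\sum_{k<n}K_{n-k}\big(\hat v_k-v(x_k)\big)\Big\|\le K_nE_n.\tag{5}$$

**Lemma 5.** *In each feedback model, assuming (E) in the bandit case:*

1. *$E_n=o(n)$ almost surely.*
2. *For all $\eta,\delta>0$ there is a constant $C$, independent of $\gamma$ and $y_0$, such that $\mathbb P(E_n\le C+\eta n\text{ for all }n)\ge1-\delta$.*
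3. *In the bandit case with $\varepsilon_n\asymp n^{-\ell}$, $0<\ell<1$, almost surely $E_n=O(n^{1-\ell}+n^{(1+\ell)/2}\sqrt{\log\log n})$.*

*Proof.* With full information, $E_n=0$. With bandit feedback, the conditional mean of $\hat v_k$ is $v(\hat x_k)$. The accumulated bias is therefore at most $2NU\sum_{k<n}\varepsilon_k=o(n)$.

Let $S_l$ be a coordinate of the martingale $\sum_{k<l}(\hat v_k-v(\hat x_k))$. We have $\hat x_{ia,k}\ge\varepsilon_k/(M_i+1)$. So for $k<2^j$, both the absolute increments and their conditional variances are at most $B/\varepsilon_{2^j}$, where $B$ depends only on the game.

Freedman's inequality [15] states that a martingale started at zero, with increments bounded by $b$ and total conditional variance at most $V$, satisfies
$$\mathbb P\big(\max_l|S_l|\ge r\big)\le2\exp\Big(-\frac{r^2}{2(V+br/3)}\Big).$$
For $0<\zeta\le1$ this yields
$$\mathbb P\Big(\max_{l\le2^j}|S_l|\ge\zeta2^j\Big)\le2\exp\Big(-\frac{\zeta^2\,2^j\varepsilon_{2^j}}{3B}\Big).\tag{6}$$
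With realization-based feedback there is no bias, and (6) holds with $1$ in place of $\varepsilon_{2^j}$.

In both cases the bounds are summable in $j$ for every $\zeta$, so Borel–Cantelli proves part 1.

For part 2, take $\zeta=\min(1,\eta/4)$. Choose $J$ so that the bounds (6), summed over all coordinates and all $j\ge J$, total at most $\delta$. Outside these events, the martingale contributes at most $\eta n/2$ to $E_n$ for $n\ge2^J$. The bias is at most a constant plus $\eta n/2$, and $E_{2^J}$ is bounded deterministically.

For part 3, apply (6) with $\zeta^2=6B\log j/(2^j\varepsilon_{2^j})$ for large $j$, and use Borel–Cantelli again. ∎

We also use the conditional Borel–Cantelli lemma: almost surely, if the conditional probabilities of a sequence of adapted events are summable, then only finitely many of the events occur.

## 4. Proof of Theorem 2

By (1) and (2), there is $Z>0$ such that, whenever all gaps $z_{ia}$ of $y$ are at least $Z$,
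$$v_{i\alpha_i^*}(Q(y))-v_{ia}(Q(y))\ge d/2\qquad\text{for all }i\text{ and }a\ne\alpha_i^*.$$
Call round $k$ **good** if all $z_{ia,k}\ge Z$.

Suppose that $E_n\le C+dn/(8m)$ and that every round $k$ with $n_0\le k<n$ is good. In earlier rounds the payoff difference is at least $-2U\ge d/2-3U$. Hence (3) and (5) give
$$\begin{aligned}z_{ia,n}&\ge z_{ia,0}+\gamma^m\big(\tfrac d2W_n-3Un_0K_n-2K_nE_n\big)\\&\ge z_{ia,0}+\gamma^mK_n\Big(\frac{dn}{4m}-3Un_0-2C\Big).\end{aligned}\tag{7}$$

**(a)** Work on the event of Lemma 5(2) with $\eta=d/(8m)$, and take $n_0=0$. The deterministic sequence $\gamma^mK_n(dn/(4m)-2C)$ tends to infinity, so it is bounded below by some $-C'\le0$.

If $x_0$ is close enough to $\alpha^*$, all initial gaps exceed $Z+C'$. By (7) and induction, every round is then good and all gaps tend to infinity. Thus $x_n\to\alpha^*$.

**(b)** By (1), (3) and (5),
$$|z_{ia,n}-z_{ia,0}-\gamma^md_{ia}W_n|\le\gamma^mK_n\Big(4NU\sum_{k<n}\|x_k-\alpha^*\|+2E_n\Big).\tag{8}$$
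On $\{x_n\to\alpha^*\}$, the expression in parentheses is almost surely $o(n)$. Since $W_n=n^m/m!+O(n^{m-1})$, the asymptotics of $z_{ia,n}$ follow.

Under logit choice,
$$\log x_{ia,n}=-z_{ia,n}+\log x_{i\alpha_i^*,n}=-z_{ia,n}+o(1).$$
Therefore $\sum_k\|x_k-\alpha^*\|<\infty$, and (8) improves to $R_n=O(n^{m-1}(1+E_n))$. This settles full information and, by Lemma 5(3), bandit feedback.

With realization-based feedback, conditional Borel–Cantelli gives $\sigma_k=\alpha^*$ for all large $k$. By (1), $\sum_k\|\hat v_k-v(x_k)\|<\infty$, so $E_n$ is bounded. ∎

In continuous time, dominated convergence in (4) similarly gives $z_{ia}(t)\sim d_{ia}t^m\int_0^1g$ whenever $x(t)\to\alpha^*$.

## 5. Ordered families of trajectories

Let $\kappa$ be a bounded probability density on $[0,1]$. For a measurable curve $x(t)$ of mixed profiles, put
$$Y(t)=\int_0^1\kappa(\theta)\,v(x(\theta t))\,d\theta .$$
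Call $x$ a **$\kappa$-path** of the game if
$$x_{ia}(t)\,[Y_{ib}(t)-Y_{ia}(t)]_+\longrightarrow0\quad\text{as }t\to\infty,\qquad\text{for all }i,a,b.\tag{9}$$
In words, the players asymptotically best respond to a weighted average of the past.

Extend $\kappa$ by zero outside $[0,1]$. A change of variables and the continuity of dilations in $L^1$ give
$$\sup_{t>0}\|Y(\mu t)-Y(t)\|\le U\int_0^\infty|\mu^{-1}\kappa(\theta/\mu)-\kappa(\theta)|\,d\theta\longrightarrow0\quad\text{as }\mu\to1.\tag{10}$$

For $1\le j\le M_i$, let $F_{ij}(x)=\sum_{a\ge j}x_{ia}$. There are $M$ such coordinates. Write $x\preceq x'$ if $F_{ij}(x)\le F_{ij}(x')$ for all $i,j$.

In a supermodular game, for $a<b$, the function $D=v_{ib}-v_{ia}$ satisfies
$$D(x)-D(x')\le4U\sum_{l,j}[F_{lj}(x)-F_{lj}(x')]_+ .\tag{11}$$
To see this, change one player's strategy at a time. As a function of $x_l$ alone, $D$ has the form
$$f(0)+\sum_j\big(f(j)-f(j-1)\big)F_{lj}(x),\qquad 0\le f(j)-f(j-1)\le4U.$$
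In the tilted game $u^s$, the function $D$ is replaced by $D+s(b-a)$.

**Proposition 6.** *Let $u$ be supermodular and let $s_0<\dots<s_M$ be regular. Suppose that $x^p$ is a $\kappa$-path of $u^{s_p}$ for each $p$, and that $x^0(t)\preceq\dots\preceq x^M(t)$ for all $t$. Then at least one $x^p$ converges to a strict equilibrium of its game.*

*Proof.* Enlarge $U$ so that it bounds the payoffs of all these games.

**Step 1: the order survives every dilation of time.** Take two of the paths, $x\preceq x'$, with tilts $s<s'$. Let $Y$ and $Y'$ be their averages, each computed in its own game. We claim that for every $\lambda>0$,
$$F_{ij}(x(\lambda t))\,\big(1-F_{ij}(x'(t))\big)\longrightarrow0\qquad\text{for all }i,j.\tag{12}$$

Put $\eta=s'-s$. By (10), choose $q>1$ such that $\|Y(\mu t)-Y(t)\|\le\eta/8$ for all $t$ and all $\mu\in[1/q,q]$. Let $\Lambda$ be the set of $\lambda>0$ for which
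$$[F_{ij}(x(\lambda t))-F_{ij}(x'(t))]_+\longrightarrow0\qquad\text{for all }i,j.$$
By hypothesis, $1\in\Lambda$.

Let $\lambda\in\Lambda$ and $a<b$. Apply (11) to $x(\lambda\theta t)$ and $x'(\theta t)$, add the tilts, and integrate against $\kappa$. Dominated convergence gives
$$\liminf_{t\to\infty}\big[(Y'_{ib}-Y'_{ia})(t)-(Y_{ib}-Y_{ia})(\lambda t)\big]\ge\eta .$$
Hence, for any $\lambda'\in[\lambda/q,\lambda q]$ and all large $t$,
$$(Y'_{ib}-Y'_{ia})(t)+(Y_{ia}-Y_{ib})(\lambda't)\ge\eta/2 .$$
Multiplying by $x_{ib}(\lambda't)\,x'_{ia}(t)$ yields
$$\tfrac\eta2\,x_{ib}(\lambda't)\,x'_{ia}(t)\le x'_{ia}(t)\,[(Y'_{ib}-Y'_{ia})(t)]_++x_{ib}(\lambda't)\,[(Y_{ia}-Y_{ib})(\lambda't)]_+ .$$
Both terms on the right tend to zero by (9). Summing over $a<j\le b$ proves (12) for $\lambda'$.

Since $F-F'\le F(1-F')$ for $F,F'\in[0,1]$, it follows that $\lambda'\in\Lambda$. The factor $q$ does not depend on $\lambda$. Starting from $\lambda=1$, finitely many repetitions therefore prove (12) for any given $\lambda>0$.

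**Step 2: some time average approaches a pure profile.** Let $\bar x^p(t)=\int_0^1x^p(\theta t)\,d\theta$. For $p<p'$,
$$F_{ij}(\bar x^p(t))\big(1-F_{ij}(\bar x^{p'}(t))\big)=\int_0^1\!\!\int_0^1F_{ij}(x^p(\theta t))\big(1-F_{ij}(x^{p'}(\theta't))\big)\,d\theta\,d\theta' .$$
This tends to zero, by (12) with $\lambda=\theta/\theta'$ and dominated convergence.

Choose $t_k\to\infty$ along which every $\bar x^p(t_k)$ converges, say to $w^p$. Then
$$F_{ij}(w^p)\big(1-F_{ij}(w^{p'})\big)=0\qquad\text{whenever }p<p'.$$
So for each of the $M$ pairs $(i,j)$, at most one index $p$ has $F_{ij}(w^p)\in(0,1)$. There are $M+1$ indices. For one of them, all $F_{ij}(w^p)$ lie in $\{0,1\}$, which means that $w^p$ is a pure profile $\alpha$.

**Step 3: that path converges.** Work in the game $u^{s_p}$ and drop the index $p$. Put
$$e(t)=\|x(t)-\alpha\|,\qquad \bar e(t)=\frac1t\int_0^te(\tau)\,d\tau.$$
Since $e\le\sum_i(1-x_{i\alpha_i})$, we have $\bar e(t_k)\to0$. By (1),
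$$\|Y(t)-v(\alpha)\|\le L\bar e(t),\qquad L=2NU\sup\kappa .$$

Choose $\tau_k\in[t_k/2,t_k]$ with $e(\tau_k)\le2\bar e(t_k)$. Also $\bar e(\tau_k)\le2\bar e(t_k)$. Thus $x(\tau_k)\to\alpha$ and $Y(\tau_k)\to v(\alpha)$. Condition (9) with $a=\alpha_i$ shows that $\alpha$ is a Nash equilibrium. It is strict because $s_p$ is regular.

Let $d$ be its minimum payoff gap and put $\delta=d/(8L)$. Whenever $\bar e(t)\le2\delta$, we have $Y_{i\alpha_i}(t)-Y_{ia}(t)\ge d/2$ for all $i$ and $a\ne\alpha_i$. At such times,
$$e(t)\le\omega(t):=\frac2d\sum_{i,a}x_{ia}(t)\,[Y_{i\alpha_i}(t)-Y_{ia}(t)]_+ .$$
By (9), $\omega(t)\to0$.

Choose $k$ with $\bar e(t_k)\le\delta$ and $\omega\le\delta$ on $[t_k,\infty)$. Suppose the continuous function $\bar e$ later reaches $2\delta$, for the first time at $t>t_k$. Then $e\le\delta$ on $[t_k,t]$, which gives $\bar e(t)\le\delta$, a contradiction. Hence $e(t)\le\omega(t)$ for all $t\ge t_k$, and $x(t)\to\alpha$. ∎

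## 6. Proofs of Theorem 1 and Corollary 4

### The runs are $\kappa$-paths

Suppose that $x(t)=Q(y(t))$ and $y(t)/w(t)-Y(t)\to0$ for some scalar function $w(t)\to\infty$. Fix $\eta>0$. For large $t$, the inequality $Y_{ib}-Y_{ia}\ge\eta$ implies $x_{ia}\le\rho(\eta w(t)/2)$. The left side of (9) is therefore eventually at most $\max\{\eta,\,2U\rho(\eta w(t)/2)\}$. As $\eta$ is arbitrary, $x$ is a $\kappa$-path.

For (4), this applies with $\kappa=g/\int g$ and $w(t)=t^m\int g$.

In discrete time, put $x(t)=x_{\lfloor t\rfloor}$ and $\kappa(\theta)=m(1-\theta)^{m-1}$. By (3), (5) and Lemma 5(1), almost surely
$$\frac{y_n}{\gamma^mW_n}=\int_0^1\kappa_n(\theta)\,v(x(\theta n))\,d\theta+o(1),\qquad \kappa_n(\theta)=\frac{nK_{n-\lfloor\theta n\rfloor}}{W_n}.$$
We have $0\le\kappa_n\le m$ and $\kappa_n\to\kappa$ on $[0,1)$, so the right side is $Y(n)+o(1)$. By (10), $Y(t)-Y(\lfloor t\rfloor)\to0$. Thus the run is almost surely a $\kappa$-path.

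### The runs are ordered in $s$

Call an array $(w_{ia})$ **rising** if it is nondecreasing in $a$ for each $i$. We use two facts.

**(i)** If $y'-y$ is rising, then $x=Q(y)$ and $x'=Q(y')$ satisfy $x\preceq x'$.

Indeed, by (2), $h_i'(x'_{ia})-h_i'(x_{ia})$ is nondecreasing in $a$. So the differences $x'_{ia}-x_{ia}$ are first nonpositive and then nonnegative. They sum to zero, so all their tail sums are nonnegative.

**(ii)** If $x\preceq x'$ and $s<s'$, then $v^{s'}_{ia}(x')-v^s_{ia}(x)$ is strictly increasing in $a$, where $v^s$ is the payoff field of $u^s$.

This follows from (11).

With full information, (3), (i) and (ii) show by induction that $y^{s'}_n-y^s_n$ is rising and $x^s_n\preceq x^{s'}_n$ for all $n$.

With realization-based feedback, use the same independent uniform variables $\xi_{i,n}\in[0,1]$ for all tilts, and set
$$\sigma^s_{i,n}=\#\{1\le j\le M_i:\ \xi_{i,n}\le F_{ij}(x_n^s)\}.$$
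Each run has the correct law, and $x_n^s\preceq x_n^{s'}$ implies $\sigma_n^s\preceq\sigma_n^{s'}$. The same induction applies.

Equation (4) is a Volterra equation with the locally bounded nonnegative kernel $t^{m-1}g(\tau/t)$ and the Lipschitz nonlinearity $v\circ Q$. Its unique solution is the locally uniform limit of the Picard iterates started from the constant $y_0$. By (i) and (ii), the difference between the iterates for $s'$ and for $s$ is rising at every stage. The same holds in the limit, so $x^s(t)\preceq x^{s'}(t)$.

### Parts (a) and (b)

Fix a finite set of regular tilts. The corresponding runs are ordered $\kappa$-paths, almost surely in case (b). By Proposition 6, at most $M$ of them fail. This proves (a). Taking expectations, and then the supremum over finite sets of tilts, proves (b).

### Part (c)

Let $y(t)$ solve (4) with $g=(1-\theta)^{m-1}/(m-1)!$. By (a), it suffices to treat a game in which $x(t)$ converges to a strict equilibrium $\alpha^*$. Fix $\delta>0$ and use the notation of Section 4.

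By (2), all gaps $z_{ia}(t)$ tend to infinity. Choose $T_0$ such that they are at least $Z+1$ for $t\ge T_0$. Put
$$\varphi(t)=\frac{t^{m-1}}{(m-1)!}\Big(\frac{d}{4m}\,t-3UT_0-1\Big).$$
Choose $T>T_0$ such that $\varphi(t)>0$ and $\min_{i,a}z_{ia,0}+\varphi(t)\ge Z$ for all $t\ge T$.

Let $L'$ be a Lipschitz constant of $v\circ Q$. Choose $0<\eta\le d/(8m)$ with $\eta T^me^{L'T^m}\le1/2$. By Lemma 5(2), with probability at least $1-\delta$ we have $E_n\le C+\eta n$ for all $n$, where $C$ does not depend on $\gamma$. Work on this event.

*Rounds with $\gamma n\le T$.* Uniformly for $\gamma j\le T$,
$$\gamma^{m-1}K_j=\frac{(\gamma j)^{m-1}}{(m-1)!}+O(\gamma),\qquad \gamma^{m-1}K_j\le T^{m-1}.$$
Approximating (4) by Riemann sums therefore gives
$$\Big\|y(\gamma n)-y_0-\gamma^m\sum_{k<n}K_{n-k}\,v(x(\gamma k))\Big\|\le\psi(\gamma),$$
where $\psi(\gamma)\to0$ as $\gamma\to0$. By (3) and (5), the error $\Delta_n=\|y_n-y(\gamma n)\|$ satisfies
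$$\Delta_n\le\psi(\gamma)+T^{m-1}(\gamma C+\eta T)+L'T^{m-1}\gamma\sum_{k<n}\Delta_k .$$
The discrete Gronwall inequality gives
$$\Delta_n\le\big(\psi(\gamma)+T^{m-1}\gamma C+\eta T^m\big)e^{L'T^m},$$
which is at most $1$ for all sufficiently small $\gamma$. Every round with $T_0\le\gamma n\le T$ is then good.

*Rounds with $\gamma n>T$.* Require also $\gamma(3U+2C)\le1$, and put $n_0=\lceil T_0/\gamma\rceil$. If all rounds in $[n_0,n)$ are good, then (7) gives
$$z_{ia,n}\ge z_{ia,0}+\varphi(\gamma n)\ge Z .$$
By induction, all later rounds are good and the gaps tend to infinity. Hence $\mathbb P(x_n\to\alpha^*)\ge1-\delta$ for all sufficiently small $\gamma$.

### Almost every game

The runs are Borel functions of the payoffs and the sampling variables, so the exceptional sets of games in (a) and (b) are measurable. The cone of supermodular games is a union of parallel lines $\{u^s:s\in\mathbb R\}$. Each line meets an exceptional set in at most countably many points, so that set is null by Fubini's theorem. The exceptional set in (c) is contained in the continuous-time exceptional set in (a). ∎

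### Proof of Corollary 4

For a fictitious play sequence, the curve $x(t)=\sigma_{\lfloor t\rfloor}$ is a $\kappa$-path with $\kappa\equiv1$.

Take sequences $\sigma,\sigma'$ for tilts $s<s'$, with the same initial profile. Suppose $\sigma_k\preceq\sigma'_k$ for all $k<n$. By (ii), the difference between their cumulative payoff vectors is strictly increasing in each player's own action. Every maximizer for $s'$ is therefore at least every maximizer for $s$, so $\sigma_n\preceq\sigma_n'$.

By Proposition 6, for each initial profile, at most $M$ regular tilts admit a sequence that does not converge to a strict equilibrium. There are finitely many initial profiles and finitely many irregular tilts. A convergent sequence of pure profiles is eventually constant. The last assertion follows from Fubini's theorem as above. ∎

## 7. Proof of Theorem 3

Choose $c\in(0,1]$ for which the series in (E) diverges, and define $\beta$ by $2\beta=(c/(1+c))^m$. The game has two actions $a,b$, with
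$$u(a)=-1,\qquad u(b)=-1-\beta .$$
Thus $a$ is the strict equilibrium.

Take independent uniform variables $\xi_k\in[0,1]$, and play $b$ in round $k$ exactly when $\xi_k\le\hat x_{b,k}$. Put
$$I_k=\mathbf 1\{\xi_k\le\varepsilon_k/2\},\qquad S_n=\frac1{W_n}\sum_{k<n}K_{n-k}\frac{2I_k}{\varepsilon_k}.$$

**Claim.** Almost surely, $\liminf_n S_n\le1-\beta$.

Let $n_j=2^j+\lceil c2^j\rceil\le2^{j+1}$, and let $B_j$ be the event that $I_k=0$ for all $2^j\le k<n_j$. These events are independent. Since $1-\varepsilon/2\ge e^{-\varepsilon}$ on $[0,1]$,
$$\mathbb P(B_j)\ge e^{-1}\exp(-c2^j\varepsilon_{2^j}).$$
Hence $\sum_j\mathbb P(B_j)=\infty$.

Let $H_j$ be the part of $S_{n_j}$ coming from $k<2^j$, so that $S_{n_j}=H_j$ on $B_j$. We have
$$\mathbb EH_j=1-\frac{W_{n_j-2^j}}{W_{n_j}}\longrightarrow1-2\beta .$$
By Markov's inequality, $\mathbb P(H_j\le1-\beta)\ge\beta$ for all large $j$.

The event that $j$ is the last index in $[J,J']$ for which $B_j$ occurs depends only on $(I_k)_{k\ge2^j}$. It is therefore independent of $H_j$. Summing over this last index gives, for large $J$,
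$$\mathbb P\big(S_{n_j}\le1-\beta\text{ for some }j\ge J\big)\ge\beta\,\mathbb P\Big(\bigcup_{j=J}^{J'}B_j\Big).$$
The right side tends to $\beta$ as $J'\to\infty$. So $\{\liminf S_n\le1-\beta\}$ has probability at least $\beta$. It is a tail event, because $K_{n-k}/W_n\le m/n$. Kolmogorov's zero–one law proves the claim.

Now work on the event $\{\sum_kx_{b,k}<\infty\}$. Action $b$ is played whenever $I_k=1$. Given the past, the probability that $b$ is played and $I_k=0$ is at most $x_{b,k}$. By conditional Borel–Cantelli, for all large $k$ action $b$ is played exactly when $I_k=1$. For these $k$,
$$\hat v_{a,k}-\hat v_{b,k}=-\frac{1-I_k}{\hat x_{a,k}}+(1+\beta)\frac{I_k}{\hat x_{b,k}}\le-1+I_k+(1+\beta)\frac{2I_k}{\varepsilon_k}.$$

The strong law gives $n^{-1}\sum_{k<n}I_k\to0$. Using $K_{n-k}/W_n\le m/n$ and the claim, we obtain
$$\liminf_n\frac{y_{a,n}-y_{b,n}}{\gamma^mW_n}\le-1+(1+\beta)(1-\beta)=-\beta^2<0 .$$
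By (2), $x_{b,n}>1/2$ infinitely often, which contradicts summability. The event $\{\sum_kx_{b,k}<\infty\}$ is therefore null. ∎

## 8. Scope of the global theorem

**Some assumption on the game is necessary.** Consider two players with actions $\{0,1,2\}$ who play matching pennies, with payoffs $\pm1$, on $\{0,1\}^2$. Both receive $0$ at $(2,2)$, and both receive $-2$ if exactly one plays $2$. The only strict equilibrium is $(2,2)$.

If the opponent gives action $2$ probability at most $1/10$, then action $0$ beats action $2$ by at least $0.7$. Under full information, (3) shows by induction that sufficiently large initial score gaps between these two actions keep the probability of action $2$ below $1/10$ forever. This persists under small payoff perturbations. So Theorem 1 cannot extend to almost every game that has a strict equilibrium.

**Exceptional tilts do occur.** A full-information run started at a completely mixed equilibrium stays there.

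**What is not proved.** The exceptional set in Theorem 1 may depend on $y_0$, and in (a) and (b) also on $\gamma$. The global bandit statement keeps the small step size and the confidence level of [1]. The rates are asymptotic, and I give no bound on the time needed to approach the limiting equilibrium.
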